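# Versioned external-memory dictionaries from unversioned ones: a short proof of the query/update tradeoffs

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Byde and Twigg showed that a fully-versioned dictionary can be stored in linear space while matching, in an amortized sense, the query/update tradeoffs of unversioned external-memory dictionaries. Their construction promotes and splits sets of versions at every level of a hierarchy of arrays. We give a short proof in which the levels know nothing about versions. The version tree is cut into connected pieces. Each piece keeps a snapshot, together with the updates made since, in one ordinary dictionary, and it is cut in two when those updates outnumber the snapshot. A single charging argument gives the space bound and the update bounds, both cache-oblivious and cache-aware.

## General Terms

External memory, Cache-obliviousness, Persistent data structures

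## 1. INTRODUCTION

A versioned dictionary maintains a tree $V$ of versions, initially one empty root, under three operations:

- `update(k, x, v)` writes the value $x$ under the key $k$ in a leaf version $v$.
- `query(k1, k2, v)` reports each key in $[k_1,k_2]$ written at $v$ or an ancestor of $v$, with its value in the nearest such version.
- `clone(v)` adds a child to any version $v$.

The keys that a query at $v$ can report are *live* at $v$. We write $N_v$ for their number, $N$ for the total number of keys written (that is, of updates), and $Z$ for the size of a query's answer.

Two easy solutions show what has to be balanced. A private dictionary for each version makes queries fast but copies too much. A single dictionary holding all updates copies nothing, but may be far larger than the version being queried. We seek a grouping of the versions in which the dictionary serving $v$ has size $O(N_v)$, while only $O(N)$ copies are ever made.

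### 1.1 Unversioned query/update tradeoffs

In the disk access machine (DAM) model, one I/O moves a block of $B\ge2$ words between disk and a memory of $M$ words. A cache-oblivious (CO) algorithm [8] is analyzed in the same model with optimal block replacement, but may not use $B$ or $M$.

The $B^\varepsilon$-tree of Brodal and Fagerberg [3] trades search cost against insertion cost. The lookahead array of Bender et al. [2] obtains the same tradeoff by varying a growth factor, and is cache-oblivious when that factor is 2. It is our only building block, and we include its analysis.

### 1.2 Versioned query/update tradeoffs

Byde and Twigg [6] extended these tradeoffs to fully-versioned dictionaries whose version tree fits in memory. Their proof maintains six conditions on the arrays of each level and six on promoted arrays. It searches for promotable subtrees and partitions what remains by a multiway version split. We retain their idea of *density*, that a constant fraction of the data serving a version should be live there, and their way of deriving the query bound from it.

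Twigg [12] later applied the same method to linear version histories. Brodal, Rysgaard and Svenning obtained full persistence with B-tree bounds [4] and partial persistence with $B^\varepsilon$-tree bounds [5]. These two structures need neither an in-memory version tree nor averaging over query ranges. None of the three combines branching histories with $o(1)$ I/Os per update.

Our ingredients are known:

- Splitting an overfull versioned node so that its parts have room for many further updates is due to Driscoll et al. [7], and also underlies the multiversion B-tree [1].
- The structures of [4, 5] cut the history into parts, with a number of updates proportional to the size of their versions, in order to replace $N$ by $N_v$ in their bounds. This is the closest precedent for our pieces.
- Mercurial [11] takes a snapshot when a chain of changes outgrows the data, and OrpheusDB [9] cuts edges of a version tree to trade storage for retrieval time.
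- Our cut is the classical $1/3$–$2/3$ separator of a binary tree [10].

The point of this paper is that such a cut, applied once above an unversioned dictionary, already proves the theorem of [6].

### 1.3 Our results

**MAIN THEOREM** (Theorems 1–4 of [6]). *There is a fully-versioned dictionary that uses $O(N)$ space, clones without I/O, and has the following amortized costs at version $v$.*

1. *In the CO model, an update costs $O((\log N_v)/B)$ I/Os and a range query costs $O(\log N_v+Z/B)$ I/Os.*
2. *If $B$ is known and $2\le B^\varepsilon\le B$, an update costs $O\big(\frac{\log_B N_v}{\varepsilon B^{1-\varepsilon}}\big)$ I/Os and a range query costs $O\big(\frac{\log_B N_v}{\varepsilon}+\frac ZB\big)$ I/Os.*

Section 2.2 spells out the model and the amortization. Section 3 contains the whole proof, including part 2, whose proof was deferred in [6]. That paper also announces worst-case variants for updates, point queries and DAM range queries, without proof and outside its numbered theorems. We do not claim those variants.

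## 2. PRELIMINARIES

### 2.1 Key and Version Ordering

We represent each version $v$ by a leaf $\ell(v)$ of a binary tree $T$, initially a single node. To clone $v$, give $\ell(v)$ two children. One becomes the new $\ell(v)$, and the other represents the clone. Thus $T$ has fewer than $2|V|$ nodes. We write $y\preceq z$ if the node $y$ is an ancestor of $z$ or equals $z$.

The operation `update(k, x, v)` at time $t$ creates an *element* $(k,t,y,x)$, which *lies at* the node $y=\ell(v)$. Elements are ordered by key, and newest first within a key.

By induction on the operations, the elements on the path from the root to $\ell(v)$ are exactly the updates made to $v$ and its ancestor versions. A version is never updated after it is cloned, so the newest of these with a given key comes from the nearest version that wrote that key.

### 2.2 Definitions

**Views.** For a set $A$ of elements and a node $z$, let $\mathrm{view}(A,z)$ contain, for each key, the newest element of $A$ with that key lying at a node $y\preceq z$, if there is one. Let $D(z)$ be the view at $z$ of all elements created so far. Then $D(\ell(v))$ is the content of version $v$. A view can be extracted in one ordered pass, by keeping the first qualifying element of each key.

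**Amortization.** Updates are amortized over the sequence of operations. Queries are amortized over the key space of a version, as in the proof of Theorem 2 of [6] and in [12]: the bound holds on average over any family of disjoint ranges covering the live keys. Logarithms in cost bounds are taken to be at least 1.

**Memory.** As in [6], elements have constant size and the version tree is in memory. We keep $T$ there with $O(1)$ words per node, so ancestor tests cost no I/O.

The update analysis of [6] charges I/Os only for arrays of at least $B$ entries, and its range query runs one iterator per level. Section 3 likewise keeps short arrays and one block per iterator in memory. In either structure the short arrays can hold $\Theta(B)$ entries per version, so explicitly we assume $M\ge cB(|V|+\log N)$ for a constant $c$.

The convention on short arrays can be removed. Appendix A obtains the same amortized bounds with $M\ge c(|V|+B)\log N$, which is what the per-level version maps and iterators of [6] occupy. In the CO case it also uses the standard tall-cache condition of [8].

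## 3. A CACHE-OBLIVIOUS VERSIONED DICTIONARY

The structure has one parameter, an integer growth factor $g$ with $2\le g\le B$. For $g=2$ it is cache-oblivious.

### 3.1 Arrays

The following is the unversioned lookahead array of [2]. The quantity $K$ only determines which part stays in memory. In this section $K=B$.

**LEMMA 1.** *Let $K\ge B$. An insert-only ordered set of current size $s$ can be stored in $O(s)$ space, with $O(K)$ words in memory, so that:*

- *an insertion costs amortized $O(\frac gB\log_g\frac sK)$ I/Os;*
- *the $p$ elements in a range are reported in order in $O(\log_g\frac sK+\frac pB)$ I/Os, using $O(\log s)$ working blocks, and without any I/O if $gs\le K$.*

PROOF. Write $s=\sum_i s_ig^i$ in base $g$. Level $i$ is a sorted array $L_i$ containing $s_ig^i$ elements of its own and, as *samples*, every $2g$-th entry of $L_{i+1}$. By downward induction, $|L_i|\le 2g^{i+1}$. Each entry records the position in $L_{i+1}$ of the last sample at or before it.

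The levels and their scratch space lie in order in a region of size $O(s)$, which is doubled when necessary. Regions are allocated consecutively from unused storage, at an amortized $O(1/B)$ I/Os per word. The levels with $g^{i+1}\le K$ stay in memory. This leaves $d=O(\log_g\frac sK)$ levels on disk, and none if $gs\le K$.

To insert, take the least $j$ with $s_j<g-1$. Merge the new element successively with the own elements of $L_0,\dots,L_{j-1}$, merge the result into $L_j$, and resample $L_{j-1},\dots,L_0$. This costs $O(g^{j+1}/B)$ I/Os if $g^{j+1}>K$, and nothing otherwise. For each $j$ it happens at most once in $g^j$ insertions, so we charge $O(g/B)$ to each of the last $\lceil g^j/2\rceil$ insertions. The $s$-th insertion is charged at most once for each $j$, and only if $K<g^{j+1}\le 2gs$. This gives the first bound.

To report a range, locate its left end in $L_0,L_1,\dots$ in turn. The samples confine each search to $O(g)$ consecutive entries, hence $O(1)$ blocks. Then scan all levels in parallel, merging their own elements. If $L_i$ has $e_i$ entries in the range, $p_i$ of them its own, then $e_i\le p_i+e_{i+1}/(2g)+1$. The levels on disk therefore contribute $O(p+d)$ entries and $O(d+p/B)$ I/Os. □

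### 3.2 Pieces

We partition the nodes of $T$ into connected *pieces*, and record the partition in memory. A piece $P$ with top node $r$ stores a set $A$ of elements in one dictionary from Lemma 1. Of these, $b$ are marked as *base* elements and the other $n$ as *delta* elements. Between operations, every piece satisfies three conditions.

- **(View)** $\mathrm{view}(A,z)=D(z)$ for all $z\in P$.
- **(Place)** The base elements have distinct keys and lie at nodes $y\preceq r$. The delta elements lie in $P$.
- **(Size)** $n\le b$.

Initially there is one piece, with $A$ empty. If $\ell(v)\in P$, then every base key is live at $v$. This gives density:

$$b\le N_v\qquad\text{and}\qquad |A|\le 2N_v. \tag{1}$$

### 3.3 Operations

A **clone** adds its two new nodes to the piece of their parent. It preserves all three conditions and needs no I/O.

A **query** at $v$ asks the dictionary of the piece containing $\ell(v)$ for the key range, and extracts the view at $\ell(v)$ from the answer. It is correct by (View).

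An **update** at $v$ inserts its element, as a delta element, into the piece containing $\ell(v)$. This preserves (Place). It also preserves (View), since the only view it changes is that of the leaf $\ell(v)$. If now $n=b+1$, we split the piece.

### 3.4 Version Split

---
**Algorithm 1** split$(P)$

1. Let $w(y)$ be the number of delta elements of $A$ in the subtree of $y$.
2. Starting at $r$, move to a child with $w>n/3$ as long as there is one, preferring the left child. Call the final node $u$.
3. The *lower piece* consists of the nodes of $P$ in the subtree of $u$. Its base is $\mathrm{view}(A,u)$, and it takes the delta elements strictly below $u$.
4. If $u\ne r$, the other nodes of $P$ form the *upper piece*. It keeps the old base and the delta elements lying at its nodes.

---

One pass over $A$ computes the weights, using counters in memory. A second pass inserts the elements of the new pieces into fresh dictionaries.

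**LEMMA 2 (SPLIT).** *The new pieces satisfy (View), (Place) and (Size). A piece with $b$ base elements receives at least $(b+1)/3$ updates between its creation and its split, and the split makes at most 12 insertions for each of these updates.*

PROOF. Both new pieces are connected, and (Place) holds by construction.

For (View), the upper piece loses only elements in the subtree of $u$, which none of its nodes can see. An element lost by the lower piece either lies at a node incomparable with $u$, or is superseded by a newer element of $\mathrm{view}(A,u)$. In neither case is it in the view of a node $z\succeq u$.

The upper piece has fewer than $2n/3$ delta elements, because $w(u)>n/3$. The lower piece has at most $2n/3$, because $u$ has at most two children, each of weight at most $n/3$. Both new bases contain every key of the old base. So the counts $b',n'$ of either new piece satisfy

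$$n'\le\tfrac23(b+1)\le\tfrac23(b'+1).$$

This proves (Size). It also shows that the new piece needs at least $(b'+1)/3$ updates to reach $b'+1$ delta elements, and the same is true of the initial piece.

Finally, each new piece holds a subset of the $2b+1$ elements of $A$. The split thus makes fewer than $4(b+1)=12\cdot\frac{b+1}{3}$ insertions. □

### 3.5 Update

**THEOREM 1.** *An update at $v$ costs amortized $O(\frac gB\log_g N_v)$ I/Os. For $g=2$ this is $O((\log N_v)/B)$.*

PROOF. Charge each split to the updates that its piece received. Consider an update at $v$ received by a piece with $b$ base elements, so that $b\le N_v$ by (1). By Lemma 2 it pays for its own insertion and at most 12 others. All of them go into dictionaries that then have at most $2b+1$ elements, so Lemma 1 gives the stated cost.

The two passes of the split are free if $g(2b+1)\le B$. Otherwise they cost $O(\log_g b+b/B)=O\big((b+1)\frac gB\log_g b\big)$, which is shared by at least $(b+1)/3$ updates. □

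### 3.6 Lookup

**THEOREM 2.** *At any time, $q$ queries at $v$ with pairwise disjoint ranges cost $O(q\log_g N_v+N_v/B)$ I/Os in total. Hence a range query costs amortized $O(\log_g N_v+Z/B)$ I/Os, which is $O(\log N_v+Z/B)$ for $g=2$.*

PROOF. All the queries use one dictionary, which has at most $2N_v$ elements by (1). Each element falls in at most one range, so the total follows from Lemma 1. If the ranges cover the live keys, their output sizes sum to $N_v$, which gives the amortized bound. □

In particular, a point query costs $O(\log_g N_v)$ on average over the live keys, and every single query with $Z=\Omega(N_v)$ meets the bound.

### 3.7 Space

**THEOREM 3.** *The structure occupies $O(N)$ space for every version tree.*

PROOF. By Lemma 2, at most $13N$ insertions are ever made, and each dictionary uses space linear in the number of its insertions. The bound holds even if discarded dictionaries are never reclaimed. □

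### 3.8 Cache-aware tradeoffs

**THEOREM 4.** *If $B$ is known and $2\le B^\varepsilon\le B$, then in $O(N)$ space an update costs amortized $O\big(\frac{\log_B N_v}{\varepsilon B^{1-\varepsilon}}\big)$ I/Os and a range query costs amortized $O\big(\frac{\log_B N_v}{\varepsilon}+\frac ZB\big)$ I/Os.*

PROOF. Take $g=\lceil B^\varepsilon\rceil$ in Theorems 1–3. □

This completes the proof of the Main Theorem.

## REFERENCES

[1] B. Becker, S. Gschwind, T. Ohler, B. Seeger and P. Widmayer. An asymptotically optimal multiversion B-tree. *The VLDB Journal* 5(4):264–275, 1996.

[2] M. A. Bender, M. Farach-Colton, J. T. Fineman, Y. R. Fogel, B. C. Kuszmaul and J. Nelson. Cache-oblivious streaming B-trees. *SPAA*, 81–92, 2007.

[3] G. S. Brodal and R. Fagerberg. Lower bounds for external memory dictionaries. *SODA*, 2003.

[4] G. S. Brodal, C. M. Rysgaard and R. Svenning. External memory fully persistent search trees. *STOC*, 2023.

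[5] G. S. Brodal, C. M. Rysgaard and R. Svenning. Buffered partially-persistent external-memory search trees. *ESA*, 2025. arXiv:2503.08211.

[6] A. Byde and A. Twigg. Versioned external-memory dictionaries with optimal query/update tradeoffs. arXiv:1103.2566, 2011.

[7] J. R. Driscoll, N. Sarnak, D. D. Sleator and R. E. Tarjan. Making data structures persistent. *JCSS* 38(1):86–124, 1989.

[8] M. Frigo, C. E. Leiserson, H. Prokop and S. Ramachandran. Cache-oblivious algorithms. *FOCS*, 1999.

[9] S. Huang, L. Xu, J. Liu, A. J. Elmore and A. Parameswaran. OrpheusDB: bolt-on versioning for relational databases. arXiv:1703.02475, 2017.

[10] P. M. Lewis, R. E. Stearns and J. Hartmanis. Memory bounds for recognition of context-free and context-sensitive languages. *Symposium on Switching Circuit Theory and Logical Design*, 1965.

[11] M. Mackall. Towards a better SCM: Revlog and Mercurial. *Linux Symposium*, 2006.

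[12] A. Twigg. Persistent cache-oblivious streaming indexes. arXiv:1707.08186, 2017.

# APPENDIX

## A. SMALLER INTERNAL MEMORY

Section 3 keeps $O(1)$ blocks of every piece in memory. To avoid this, we let pieces of similar size share a dictionary, and we postpone each split until reading the piece is affordable.

**THEOREM 5.** *The Main Theorem holds when $M\ge c(|V|+B)\log N$ and, in the CO case, $M\ge cB^2$. A query may now perform postponed work, which is charged to earlier updates.*

PROOF. Let $m$ be the current value of $|V|$ in the CO case, and of $|V|+B$ in the cache-aware case. There are fewer than $2m$ pieces.

**Sharing.** The *rank* of a piece is the least $i\ge1$ with $b+1\le2^i$. A split never lowers ranks, and there are $O(\log N)$ of them. All pieces of rank $i$ share one dictionary $S_i$, ordered first by piece name and then as before.

We apply Lemma 1 with $K=m+B$, so the dictionaries together use $O((|V|+B)\log N)$ memory. The charging in that lemma remains valid as $K$ grows. An array that newly qualifies for memory is read in when next used, at no more than the cost of having written it.

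**Postponing.** A piece is *full* if $n>b$. A full piece continues to accept updates, and its delta elements after the first $b+1$ are *late*.

To *settle* a full piece, read it and split it without its late elements. Then replay the late updates in time order, splitting whenever Section 3 would. This is done on sorted lists in scratch space. Only the final pieces are inserted into the shared dictionaries, under new names, and the old entries become garbage. We settle a full piece:

- (a) when it has $m$ late elements;
- (b) before it is queried;
- (c) when its dictionary is rebuilt.

After each update or query we examine $i=1,2,\dots$ in order, and rebuild $S_i$ if $|S_i|\ge8m2^i$. A rebuild reads $S_i$ once, drops the garbage, settles the full pieces, and copies the other pieces into a new $S_i$.

Algorithm 1 visits only nodes of positive weight, and these already existed when the split was due. It therefore chooses the same $u$ as it would have then, and younger nodes stay with their parents. So settling a piece produces exactly the pieces into which Section 3 would by now have divided it. Lemma 2 still applies, and a query sees the same elements as in Section 3.

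**Sizes.** A piece of rank $i$ that is not full has fewer than $2^{i+1}$ elements, so all such pieces together have fewer than $4m2^i$. This bounds the size of a rebuilt $S_i$. It also bounds what settling adds to $S_i$ during one operation, since newly settled pieces are not full. Hence $|S_i|=O(m2^i)$ at all times.

Put $\lambda_i=\max(1,\log_g2^i)$. By Lemma 1, an insertion into $S_i$ costs $O(g\lambda_i/B)$ and reporting $p$ elements costs $O(\lambda_i+p/B)$. These are the costs used in Section 3 for a piece of rank $i$.

Apart from the copying in rebuilds, we make at most one more insertion per update than Section 3 does. That insertion goes into a piece with $b\le N_v$. It remains to pay for rebuilding, reading and replaying.

**Rebuilding.** Reading and copying $S_i$ costs $O(|S_i|\,g\lambda_i/B)$. At least half of its entries arrived after the previous rebuild. So rebuilds multiply the cost and the number of insertions by a constant, and the space remains $O(N)$.

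**Reading.** In cases (a) and (b), reading a piece costs $O(\lambda_i+(b+n)/B)$. By Lemma 2 the piece has received $\Omega(b+n)$ updates, which pay for the second term. In case (b) the query pays the first term, since $b\le N_v$.

In case (a) the piece has received $\Omega(b+m)$ updates. If $b+m\ge B$, they pay $O(\lambda_i/B)$ each for the first term. Otherwise we are in the CO case, with $m<B$ and $2^i\le2B$. All dictionaries with these parameters have total size $O(B^2)$. They can be kept entirely in memory, so reading them is free.

**Replaying.** A piece has at most $m$ late elements, and we hold them in memory. If $b\le m$, Lemma 2 bounds the total length of all the lists by $O(m)$, so the whole replay takes place in memory.

If $b>m$, each split after the first needs more than $m/3$ late updates of its own, so there are at most three splits. They take $O(1)$ passes over lists of length $O(b)$, merging in late elements from memory. This is free if $b<B$ and costs $O(b/B)$ I/Os otherwise, which is $O(1/B)$ for each update the piece received. □
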